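\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=red}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\epsilon}

\begin{document}
\title[Painlev\'e-II profile of shadow kinks and walls]{Painlev\'e-II profile of shadow kinks and shadow domain walls in all dimensions and for all forcing strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the corner layer of energy minimizers in the scalar model of light-matter interaction in nematic liquid crystals. The dimension $n$ and the strength of the forcing are arbitrary, and no symmetry is assumed. Along the boundary of the illuminated region, off a set of dimension at most $n-2$, the layer is a one-dimensional Hastings-McLeod solution of the Painlev\'e-II equation with a local parameter $\alpha$. It changes sign exactly when $0<|\alpha|<\frac12$ and the adjacent phase is opposite in sign to the forcing. This extends and sharpens a theorem of Sourdis, and proves a conjecture of Clerc, Kowalczyk and Smyrnelis on the shadow domain wall. In the plane the exceptional points are isolated. At each of them a domain wall meets the boundary with angle $\arccos 2\alpha$, and the layer is not one-dimensional.
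\end{abstract}
\maketitle

\section{Introduction}

The effect of a laser beam on a thin film of nematic liquid crystal is modelled in \cite{CDKSV,CKS} by the singularly perturbed equation
\begin{equation}\label{eq}
\e^2\Delta v+\mu(x)v-v^3+\e af(x)=0,\qquad x\in D,
\end{equation}
where $D\subset\R^n$ is open and $a>0$ is a parameter. The set $\Omega=\{\mu>0\}$ is the illuminated region. A solution is called \emph{minimizing} if no compactly supported perturbation lowers its energy
\[
\int\Big(\frac\e2|\nabla v|^2-\frac{\mu}{2\e}v^2+\frac1{4\e}v^4-afv\Big).
\]
We use this word in the same sense for the other variational problems below. As $\e\to0$, solutions develop a corner layer of width $\e^{2/3}$ along $\partial\Omega$, which is governed by
\begin{equation}\label{pde}
\Delta y=sy+2y^3-\alpha\quad\text{in }\R^n.
\end{equation}
Here $s$ is the coordinate along the outer normal of $\Omega$. For functions of $s$ alone this is the Painlev\'e-II equation
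\begin{equation}\label{ode}
y''=sy+2y^3-\alpha,\qquad s\in\R.
\end{equation}
The problem is to decide which solution of (\ref{pde}) appears. It has been raised for global minimizers $v_\e$ in $H^1(\R^n)$ in two symmetric situations.

\begin{itemize}
\item \emph{The kink problem} \cite{CDKSV}. Here $D=\R$ and
\begin{equation}\label{sym}
\begin{cases}
\mu\in C^1\cap L^\infty\text{ is even},\ \mu'<0\text{ in }(0,\infty),\ \mu(\xi)=0\text{ for some }\xi>0,\\
f\in C\cap L^1\cap L^\infty\text{ is odd},\ f>0\text{ in }(0,\infty).
\end{cases}
\end{equation}
By \cite[Thm.~1.1]{CDKSV}, for small $\e$ the function $v_\e$ has the sign of $x-\rho_\e$, where $|\rho_\e|\le\xi+o(1)$. Moreover $\rho_\e\to-\xi$, up to the reflection $v(x)\mapsto-v(-x)$, if
\begin{equation}\label{astar}
a<a_*:=\inf_{-\xi<x\le0}\frac{\sqrt2\,\mu(x)^{3/2}}{3\int_{-\xi}^x|f|\sqrt\mu}.
\end{equation}
Sourdis \cite{S} proved that if $a<a_*$ and $\mu,f$ are $C^2$ near $-\xi$, then $\rho_\e+\xi=O(\e^{2/3})$, so that the layer at $-\xi$ changes sign exactly once. (The unknown in \cite{S} is our $-y$.)

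\item \emph{The wall problem} \cite{CKS}. Here $D=\R^2$ and the coefficients are $\mu(|x|)$ and $f(|x|)x_1/|x|$, where $\mu,f$ are smooth and satisfy (\ref{sym}), and $f(|x|)\in L^1(\R^2)$. By \cite[Thm.~1.2]{CKS}, for $a$ below a certain threshold one has $v_\e\to\sqrt{\mu^+}$ up to reflection. The set $Z$ of limit points of zeros of $v_\e$ then contains
\begin{equation}\label{Z0}
Z_0=\{|x|=\xi,\ x_1<0\}\cup\{x_1=0,\ |x_2|\ge\xi\}
\end{equation}
and is contained in $Z_0\cup\{|x|=\xi\}$. The authors conjectured that $Z=Z_0$, and asked whether the corner layer produces new minimizing solutions of (\ref{pde}). The description of this shadow domain wall is also proposed in \cite{S}.
\end{itemize}

In this paper $n\ge1$ and $a>0$ are arbitrary, and we only assume that
\begin{equation}\label{hyp}
\mu\in C^1(D),\qquad f\in C(D),\qquad\nabla\mu\ne0\ \text{ on }\ M:=\{\mu=0\}.
\end{equation}

We take the following from \cite{HM} and \cite[Thm.~1.1]{CKV}. For every $\alpha>-\frac12$, equation (\ref{ode}) has a real solution $Q_\alpha$ on the whole line, the Hastings-McLeod solution, such that $Q_\alpha(s)\sim\sqrt{-s/2}$ as $s\to-\infty$. For $\alpha\le-\frac12$ we set $Q_\alpha=-Q_{-\alpha}$. The function $Q_\alpha$ is positive if $\alpha\ge0$, and has exactly one zero $s_\alpha$ if $-\frac12<\alpha<0$; see Lemma \ref{lemODE}.

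For $p\in M$ put
\[
\lambda=|\nabla\mu(p)|,\qquad\nu=-\frac{\nabla\mu(p)}{\lambda},\qquad\alpha=\alpha(p)=\frac{af(p)}{\sqrt2\,\lambda}.
\]
Let $v_k$ solve (\ref{eq}) with $\e=\e_k\to0$. We say that $(v_k)$ has the \emph{profile} $Y$ at $p$ if, for every sequence $p_k\in M$ with $p_k\to p$,
\begin{equation}\label{blow}
y_k(z):=\frac{v_k\big(p_k+\e_k^{2/3}\lambda^{-1/3}z\big)}{\sqrt2\,(\lambda\e_k)^{1/3}}\longrightarrow Y(z\cdot\nu)\quad\text{in }C^1_{loc}(\R^n).
\end{equation}
We say that $(v_k)$ has the \emph{phase} $\sigma\in\{\pm1\}$ at $p$ if $v_k\to\sigma\sqrt\mu$ locally uniformly in the open set $\Omega\cap B_r(p)$ for some $r>0$. This condition involves only points at a fixed positive distance from $M$.

Our first result states that the phase determines the profile. It does not require minimality.

\begin{thm}\label{thm1}
Assume (\ref{hyp}). Let $v_k$ be any solutions of (\ref{eq}) with $\e_k\to0$, let $p\in M$ and $\alpha=\alpha(p)$.
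\begin{itemize}
\item[(i)] If $|\alpha|\ge\frac12$, then $(v_k)$ has the profile $Q_\alpha$ at $p$.
\item[(ii)] If $|\alpha|<\frac12$ and $(v_k)$ has the phase $\sigma$ at $p$, then it has the profile $\sigma Q_{\sigma\alpha}$ at $p$.
\item[(iii)] Let $(v_k)$ have the phase $\sigma$ at $p$. If $\sigma\alpha>0$, then $p$ is not a limit point of zeros of $v_k$. If $-\frac12<\sigma\alpha<0$, then $v_k$ has zeros $x_k\to p$, and every such sequence satisfies
\[
(\lambda\e_k)^{-2/3}\mu(x_k)\to-s_{\sigma\alpha}.
\]
\end{itemize}
\end{thm}

For minimizing solutions the phase exists outside a small set, whatever the value of $a$.

\begin{thm}\label{thm2}
Assume (\ref{hyp}), and let $v_k$ be minimizing solutions of (\ref{eq}) with $\e_k\to0$. After passing to a subsequence, there is a relatively closed subset $\Gamma$ of $M_0=\{p\in M:|\alpha(p)|<\frac12\}$ with the following properties.
\begin{itemize}
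\item[(i)] $(v_k)$ has a phase at every point of $M_0\setminus\Gamma$. Thus Theorem \ref{thm1} gives its profile at every point of $M\setminus\Gamma$.
\item[(ii)] $\Gamma$ is empty if $n=1$, and has Hausdorff dimension at most $n-2$ if $n\ge2$.
\item[(iii)] If $n=2$, every $p\in\Gamma$ is isolated in $\Gamma$, and the phases on its two sides are opposite. The region where $v_k\to\sqrt\mu$ is tangent at $p$ to a sector of opening $\arccos2\alpha(p)$ with one side tangent to $M$. For suitable $p_k\to p$, a subsequence of the $y_k$ in (\ref{blow}) converges to a minimizing solution of (\ref{pde}) which is not a function of $s$ alone.
\end{itemize}
\end{thm}

The set $\Gamma$ can be nonempty, since in the wall problem the diameter $\{x_1=0\}$ can carry a domain wall when $a$ is large \cite[Thm.~1.2 (iii)]{CKS}. So the exceptional set cannot be removed.

We next give the optimal range of $a$ for the shadow regime. Suppose that
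\begin{equation}\label{hyp2}
\Omega\Subset D\text{ is connected},\qquad\int_\Omega f\sqrt\mu=0,\qquad f\not\equiv0\text{ in }\Omega,
\end{equation}
as is the case in the kink and wall problems. Define
\begin{equation}\label{ac}
a_c=\inf_{A}\frac{\sqrt2\int_{\Omega\cap\partial^*A}\mu^{3/2}\,d\cH^{n-1}}{3\,\big|\int_Af\sqrt\mu\,\big|},
\end{equation}
where $A$ runs over the sets of locally finite perimeter in $\Omega$ for which the denominator is nonzero.

\begin{cor}\label{cor1}
Assume (\ref{hyp}) and (\ref{hyp2}), and let $v_k$ be minimizing. Then $a_c>0$. If $a<a_c$, then $|\alpha|<\frac12$ on $M$ and, along a subsequence, $v_k\to\sigma\sqrt\mu$ locally uniformly in $\Omega$ for some $\sigma\in\{\pm1\}$. The profile at every $p\in M$ is then $\sigma Q_{\sigma\alpha(p)}$, which changes sign exactly once wherever $\sigma f(p)<0$. If $a>a_c$, no subsequence converges in $\Omega$ to $\sqrt\mu$ or to $-\sqrt\mu$.
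\end{cor}

\begin{cor}\label{cor2}
{\rm(i)} In the kink problem $a_c=a_*$. Let $a>0$, $\alpha=\alpha(-\xi)$ and $\rho_{\e_k}\to\rho$. If $\rho=-\xi$ and $\alpha>-\frac12$, then the profile at $-\xi$ is the sign changing solution $Q_\alpha$, and
\[
\rho_{\e_k}=-\xi-\big(s_\alpha+o(1)\big)\,\mu'(-\xi)^{-1/3}\e_k^{2/3}.
\]
In all other cases the profile at $-\xi$ is the negative solution $-Q_{-\alpha}$. The first alternative holds, up to reflection, for every $a<a_*$. It holds for no $a>a_*$.

{\rm(ii)} In the wall problem, let $a<a_c$ and normalize the minimizers by reflection so that $v_\e\to\sqrt\mu$ in $\Omega$. Then $Z=Z_0$. The range $a<a_c$ contains that of \cite[Thm.~1.2 (ii)]{CKS}.
\end{cor}

For the physical choice $f=-\mu'/2$ one has $a_*=\sqrt2$ and $\alpha(-\xi)=-a/(2\sqrt2)$. The kink problem then has a sign changing layer if and only if $a<\sqrt2$.

\begin{cor}\label{cor3}
The minimizing solutions of (\ref{ode}) are exactly $Q_\alpha$ and $-Q_{-\alpha}$. In particular, a sign changing minimizing solution exists if and only if $0<|\alpha|<\frac12$, and it is unique.
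\end{cor}

These results relate to earlier work as follows. Already for $n=1$ they remove the $C^2$ and symmetry hypotheses of \cite{S}, locate the zero to leading order, and cover $a\ge a_*$. They also apply to the beams with two bumps studied in \cite{SCDK}. For $n\ge2$ we know of no earlier identification of the layer when $\alpha\neq0$. A two-dimensional solution of (\ref{pde}) with $\alpha=0$ was constructed in \cite{CKS2}.

We claim no novelty for the properties of (\ref{ode}) in Lemma \ref{lemODE}, although we include short proofs. The uniqueness of $Q_\alpha$ with prescribed asymptotics is known from Riemann-Hilbert theory \cite{CKV,FIKN}. Its shape for small $\alpha<0$ was found in \cite{T}, and the B\"acklund transformation was used to count real poles in \cite{DH}. The existence statement in Corollary \ref{cor3} is due to \cite{S}, where a larger range of $\alpha$ is mentioned as a possibility; the corollary rules this out. We do not classify the two-dimensional solutions which arise at points of $\Gamma$. Nor do we determine the point $\rho$ in Corollary \ref{cor2} when $a=a_*$.

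The proof in \cite{S} divides by a solution of one sign and analyses a Hamiltonian identity. We use comparison arguments instead. The main step is Theorem \ref{thmProp}. If $\alpha>-\frac12$ and $v$ is well below $\sqrt\mu$ at depth $h\gg\e^{2/3}$ in $\Omega$, then an explicit barrier shows that the same happens nearby at depth at least $2h$. Iteration carries this to a depth independent of $\e$, where it contradicts the phase being $+1$. A Liouville theorem then identifies the profile. Both steps use Serrin's sweeping principle, which also appears in \cite{S}. Barriers built from a distance function are a familiar tool for the Allen-Cahn equation \cite{ESS}. Theorem \ref{thm2} combines the propagation result with Federer's dimension reduction \cite{F}.

The theorems are proved in Section 2 and the corollaries in Section 3.

\section{Proof of the main results}

The letters $C,c$ denote positive constants. Solutions are continuous functions which satisfy the equation in the sense of distributions. They are $C^1$ and have a continuous Laplacian, which suffices for the maximum principle. Rescaling will lead to equations of the form
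\begin{equation}\label{gen}
\e^2\Delta v+\mu v-v^3+\e g=0.
\end{equation}

\subsection{Entire solutions of the limit equation}

We recall the Keller-Osserman bound and a standard decay estimate.

\begin{lem}\label{lemKO}
Let $B=B_r(x)$.
\begin{itemize}
\item[(a)] If $v$ solves (\ref{gen}) near $\overline B$, then
\[
|v(x)|\le C_n\big(\sup\nolimits_B\sqrt{\mu^+}+\sup\nolimits_B|\e g|^{1/3}+\e/r\big).
\]
\item[(b)] Let $K,\kappa>0$. If $w\le K$ in $\overline B$ and $\Delta w\ge\kappa^2w$ in $B\cap\{w>0\}$, then $w(x)\le2nKe^{-\kappa r/\sqrt n}$.
\end{itemize}
\end{lem}

\begin{proof}
Take $x=0$. Let $K_0=2\sup_B\sqrt{\mu^+}+\sup_B|4\e g|^{1/3}$. Where $v>K_0$ we have $\e^2\Delta v\ge v^3/2$. The function $K_0+\sqrt{4n+16}\,\e r/(r^2-|z|^2)$ satisfies the opposite inequality and blows up on $\partial B$, so it lies above $v$. The same applies to $-v$, which gives (a). For (b), compare $w$ with $2Ke^{-\kappa r/\sqrt n}\sum_i\cosh\kappa z_i$.
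\end{proof}

By (a), every entire solution of (\ref{pde}) satisfies
\begin{equation}\label{growth}
|y|\le C(1+s^2)^{1/4},
\end{equation}
with $C$ locally uniform in $\alpha$. Its gradient therefore grows at most polynomially.

\begin{lem}\label{lemODE}
\begin{itemize}
\item[(a)] If $|\alpha|\ge\frac12$, then $Q_\alpha$ is the only solution of (\ref{ode}) on $\R$. If $\alpha>-\frac12$, it is the only one with $\liminf_{s\to-\infty}y>0$.
\item[(b)] Every entire solution of (\ref{pde}) satisfies $-Q_{-\alpha}(s)\le y\le Q_\alpha(s)$.
\item[(c)] The map $\alpha\mapsto Q_\alpha\in C_{loc}(\R)$ is continuous and pointwise strictly increasing, and $Q_\alpha\to\pm\infty$ locally uniformly as $\alpha\to\pm\infty$.
\item[(d)] If $\alpha\ge0$, then $Q_\alpha>0$. If $-\frac12<\alpha<0$, then $Q_\alpha$ has exactly one zero, and this zero is simple.
\end{itemize}
\end{lem}

\begin{proof}
Let $y$ solve (\ref{ode}) on $\R$. For large $s$, the function $w=y-\alpha/s$ satisfies $w''=b(s)w+O(s^{-3})$ with $b(s)\ge s$. Applying Lemma \ref{lemKO}(b) to $\pm w-Cs_0^{-4}$ on $[s_0/2,3s_0/2]$, and then using the equation, we get
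\begin{equation}\label{plus}
y=\alpha/s+O(s^{-4}),\qquad y'\to0\qquad\text{as }s\to+\infty.
\end{equation}
Hence the functions $P=y^2+\frac s2+y'$ and $N=y^2+\frac s2-y'$ are positive near $+\infty$. They grow at most polynomially and satisfy
\begin{equation}\label{PN}
P'=2yP+\tfrac12-\alpha,\qquad N'=-2yN+\tfrac12+\alpha.
\end{equation}

(a) Let $\alpha\ge\frac12$. Then $Pe^{-2\int_0^sy}$ is nonincreasing, so $P>0$ on $\R$; that is, $y'>-\frac s2-y^2$. We claim that $y>\sqrt{-s/2}$ for $s\le0$. Suppose that $y(s_0)\le c_0:=\sqrt{-s_0/2}$ for some $s_0\le0$. Since $y'>0$ whenever $s\le s_0$ and $y=c_0$, we have $y\le c_0$ on $(-\infty,s_0]$. For very negative $s$ we also have $y'>1$ whenever $-1\le y\le c_0$. Therefore $y\le-1$ near $-\infty$. There $P'\le-2P$, so $P$ grows exponentially as $s\to-\infty$. This contradiction proves the claim.

The difference $w$ of two solutions thus satisfies $w''=b(s)w$ with $b(s)\ge|s|$. By Lemma \ref{lemKO}(b) it tends to zero at $\pm\infty$. As $w^2$ is convex, $w\equiv0$. The case $\alpha\le-\frac12$ follows by changing signs.

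Now let $\alpha>-\frac12$ and $\liminf_{-\infty}y>0$. The function $Ne^{2\int_0^sy}$ is strictly increasing. If $N\le0$ somewhere, then $-N$ grows exponentially as $s\to-\infty$, which is impossible. So $N>0$, and the B\"acklund transform $\hat y=-y+(\alpha+\frac12)/N$ is defined on $\R$. From (\ref{PN}) we obtain
\[
\hat y'+\hat y^2+\tfrac s2=N,\qquad N'=2\hat yN-\alpha-\tfrac12.
\]
Differentiating the first identity shows that $\hat y$ solves (\ref{ode}) with parameter $\alpha+1>\frac12$. Hence $\hat y=Q_{\alpha+1}$, and $y$ is determined by
\begin{equation}\label{back}
y=-Q_{\alpha+1}+\frac{\alpha+\frac12}{Q_{\alpha+1}'+Q_{\alpha+1}^2+\frac s2}.
\end{equation}

(b) We show that $u\le Q_\alpha$ for every entire subsolution $u$ of (\ref{pde}) with $u\le C(1+s^2)^{1/4}$. For large $K$, the function $\bar u=K(1+s^2)^{1/4}$ is a supersolution lying above $u$ and $Q_\alpha$. Monotone iteration from $\bar u$ gives a solution in $B_R$ which equals $\bar u$ on $\partial B_R$ and dominates all subsolutions below $\bar u$. As $R\to\infty$, these solutions decrease to an entire solution $Y\ge\max(u,Q_\alpha)$, the largest one below $\bar u$. Being the largest, $Y$ is invariant under the translations which preserve $s$. By (a), $Y=Q_\alpha$. In view of (\ref{growth}), we may apply this to $y$, and to $-y$ with parameter $-\alpha$.

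(c) Continuity at points with $|\alpha|\ge\frac12$ holds in $C^1_{loc}$, by (\ref{growth}) and uniqueness. At the other points it follows from (\ref{back}). If $\beta<\alpha$, then $Q_\beta$ is a strict subsolution of (\ref{ode}). It lies below $Q_\alpha$ by the proof of (b), and cannot touch it. Likewise, any given function in $C_c^\infty(\R)$ is a subsolution for large $\alpha$, so $Q_\alpha\to+\infty$ as $\alpha\to+\infty$. The other limit follows from the definition of $Q_\alpha$ for $\alpha\le-\frac12$.

(d) If $\alpha\ge0$, then $0$ is a subsolution. So $Q_\alpha\ge0$, and the strong maximum principle gives $Q_\alpha>0$. If $-\frac12<\alpha<0$, then $Q_\alpha$ has a zero by (\ref{plus}). It suffices to show that $Q_\alpha'(s_0)<0$ at every zero $s_0$. For $s_0\le0$ this follows from $N>0$. If $s_0>0$ and $Q_\alpha'(s_0)\ge0$, the equation forces $Q_\alpha''\ge|\alpha|$ on $[s_0,\infty)$, contrary to (\ref{plus}).
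\end{proof}

\begin{lem}\label{lemLiou}
Let $\alpha>-\frac12$ and $S\ge2$. If an entire solution of (\ref{pde}) satisfies $y\ge\frac34\sqrt{-s/2}$ for $s\le-S$, then $y=Q_\alpha(s)$.
\end{lem}

\begin{proof}
For $\beta\le\alpha$ put $w=Q_\beta-y$ and $\omega(\beta)=\sup_{|s|\le S}w$. Then
\[
\Delta w=bw+\alpha-\beta,\qquad b=s+2(Q_\beta^2+Q_\beta y+y^2).
\]
We have $b\ge1$ for $s\ge S$. Where $s\le-S$ and $w>0$, we have $b\ge s+6y^2\ge\frac{11}{16}|s|\ge1$. Hence, by (\ref{growth}) and Lemma \ref{lemKO}(b) with $r\to\infty$, the inequality $\omega(\beta)\le0$ implies $w\le0$ in $\R^n$.

Suppose that $\omega(\beta)=0$ for some $\beta<\alpha$. Translating $y$ parallel to $\{s=0\}$ and passing to a limit, we may assume that $w$ attains its maximum value $0$. At that point $\Delta w=\alpha-\beta>0$, which is absurd. By Lemma \ref{lemODE}(c), $\omega$ is continuous and is negative near $-\infty$. So $\omega(\alpha)\le0$, and $y\ge Q_\alpha$. Lemma \ref{lemODE}(b) gives equality.
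\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Call $x\in\Omega$ a \emph{low point} of $v$ if $v(x)\le\frac34\sqrt{\mu(x)}$. Theorem \ref{thm1} will be deduced from the following propagation property.

\begin{thm}\label{thmProp}
Assume (\ref{hyp}), and let $p\in M$ with $\alpha=\alpha(p)>-\frac12$. There are $r_0,L>0$ such that the following holds for every $\e>0$ and every solution $v$ of (\ref{eq}). If $x\in B_{r_0}(p)$ is a low point with $\mu(x)\ge L\e^{2/3}$, then for every $h\in(0,r_0]$ there is a low point $\tilde x$ with
\[
|\tilde x-x|\le Lh,\qquad\mu(\tilde x)\ge h.
\]
\end{thm}

\begin{proof}
It is enough to find $r_1,L_1$ with this property: for each low point $x\in B_{r_1}(p)$ with $\mu(x)\ge L_1\e^{2/3}$, there is a low point $\tilde x$ with
\begin{equation}\label{double}
|\tilde x-x|\le L_1\mu(x),\qquad\mu(\tilde x)\ge2\mu(x).
\end{equation}
Indeed, iterating (\ref{double}) until $\mu\ge h$ moves the point by at most $2L_1h$, so we can take $L=2L_1$ and $r_0=r_1/(1+L)$.

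Suppose that the property fails for $r_1=1/k$ and $L_1=k$, with data $\e_k,v_k,x_k$. Choose coordinates with $\nabla\mu(p)=\lambda e_n$, and put $h_k=\mu(x_k)$,
\[
V(z)=h_k^{-1/2}\,v_k\big(x_k+\lambda^{-1}h_k(z-e_n)\big),\qquad\delta=\lambda\e_kh_k^{-3/2}\to0.
\]
Then
\begin{equation}\label{resc}
\cS(V):=\delta^2\Delta V+\mu_kV-V^3+\delta g_k=0,
\end{equation}
where $\mu_k$ and $g_k$ are $\mu/h_k$ and $af/\lambda$ in the new variable. Thus $\mu_k\to z_n$ in $C^1_{loc}(\R^n)$ and $g_k\to\sqrt2\alpha$ in $C_{loc}(\R^n)$. By Lemma \ref{lemKO}(a), $V$ is locally bounded uniformly in $k$. Our assumption gives $V(e_n)\le\frac34$, and
\begin{equation}\label{top}
V>\tfrac34\sqrt{\mu_k}\quad\text{on any compact subset of }\{z_n>2\},\text{ for large }k.
\end{equation}
We shall contradict the former inequality. Set $\gamma=\sqrt2(\alpha+\frac12)>0$.

\smallskip\emph{Step 1. Lower bounds without a transition layer.}
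Mollify $\mu_k$ with a radial kernel at scale $\delta$, and let $m$ be the positive square root of the result. Since $\mu_k-z_n\to0$ in $C^1_{loc}$, we have, locally uniformly in $\{z_n>0\}$,
\begin{equation}\label{moll}
m^2=\mu_k+o(\delta),\qquad2m\nabla m=e_n+o(1),\qquad\delta D^2m=o(1).
\end{equation}
It follows that the functions
\[
U_\pm=\pm m-\frac{\delta}{2\sqrt2\,m^2}+2\delta^2
\]
satisfy $\cS(U_\pm)=\delta(\gamma+o(1))>0$. Hence $w=U_\pm-V$ satisfies
\begin{equation}\label{diff}
\delta^2\Delta w\ge(U_\pm^2+U_\pm V+V^2-\mu_k)\,w.
\end{equation}
For the lower sign, the coefficient is at least $3U_-^2-\mu_k\ge\mu_k$ where $w>0$. For the upper sign, it is at least $3V^2-\mu_k\ge\frac{11}{16}\mu_k$ where $w>0$ and (\ref{top}) holds. Lemma \ref{lemKO}(b) gives $w\le Ce^{-c/\delta}$ on compact subsets of $\{z_n>0\}$ and of $\{z_n>2\}$, respectively. So, for large $k$,
\begin{align}
V&\ge-m-\frac{\delta}{2\sqrt2\,m^2}+\delta^2&&\text{on compact subsets of }\{z_n>0\},\label{lowm}\\
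V&\ge m-\frac{\delta}{2\sqrt2\,m^2}+\delta^2&&\text{on compact subsets of }\{z_n>2\}.\label{lowp}
\end{align}

\smallskip\emph{Step 2. A family of subsolutions.}
For $R\ge10$ and $\tau\in[\frac12,4]$ let
\[
G=\big\{(z',z_n):|z'|\le4\sqrt R,\ \tfrac14\le z_n\le5\big\},\qquad d(z)=R-|z-(R+\tau)e_n|.
\]
On $G$ we have $|\nabla d|=1$, $\partial_nd=1+O(1/R)$ and $\Delta d=O(1/R)$. With $T=\tanh$, define
\begin{gather*}
U_\tau=mT(\zeta)+\frac{\delta}{m^2}\phi(\zeta),\qquad\zeta=\frac{md}{\sqrt2\,\delta},\\
\phi(\zeta)=-\frac{1+\zeta^2T'(\zeta)}{2\sqrt2}.
\end{gather*}
Direct differentiation gives
\begin{equation}\label{ident}
\tfrac12T''+T-T^3=0,\qquad\tfrac12\phi''+(1-3T^2)\phi=\tfrac1{\sqrt2}(1-2T'-\zeta T''),
\end{equation}
as well as
\[
\delta\nabla\zeta=\frac{m\nabla d}{\sqrt2}+\delta\zeta\frac{\nabla m}m,\qquad
\delta\Delta\zeta=\frac{m\Delta d}{\sqrt2}+\sqrt2\,\nabla m\cdot\nabla d+\delta\zeta\frac{\Delta m}m.
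\]
The functions $T,\phi$ are bounded and their derivatives decay exponentially. Using (\ref{moll}) we find, for fixed $R$ and uniformly in $z\in G$ and $\tau$,
\begin{align*}
\delta^2\Delta(mT)&=\frac{m^3}2T''+\frac\delta{\sqrt2}\big[(2T'+\zeta T'')\,\partial_nd+m^2T'\Delta d\big]+o(\delta),\\
\delta^2\Delta(\delta m^{-2}\phi)&=\frac\delta2\phi''+o(\delta),\\
\mu_kU_\tau-U_\tau^3&=m^3(T-T^3)+\delta(1-3T^2)\phi+o(\delta).
\end{align*}
Adding these to $\delta g_k$ and using (\ref{ident}), we arrive at
\[
\frac{\cS(U_\tau)}{\delta}=\gamma+\frac{(2T'+\zeta T'')(\partial_nd-1)+m^2T'\Delta d}{\sqrt2}+o(1).
\]
The middle term is $O(1/R)$. Fix $R$ large. Then $\cS(U_\tau)>0$ in $G$ for all $\tau\in[\frac12,4]$ and all large $k$.

\smallskip\emph{Step 3. Sweeping.}
Since $\phi\le-1/(2\sqrt2)$, the bounds (\ref{lowm}) and (\ref{lowp}) give, for large $k$,
\[
V>U_\tau\quad\text{on}\quad G_\tau=G\cap\big(\{z_n\ge3\}\cup\{d\le-\tfrac14\}\big).
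\]
We have $d\le z_n-\tau$ in $G$. On the lateral boundary of $G$ we have $d\le-3$, because $16R+(R-5)^2\ge(R+3)^2$. Therefore $\partial G\subset G_\tau$ for every $\tau$, and $G_4=G$. Now decrease $\tau$ from $4$ to $\frac12$. A first contact between $U_\tau$ and $V$ would occur in the interior of $G$, and would give $0=\cS(V)\ge\cS(U_\tau)>0$ there. Hence $V>U_{1/2}$ in $G$. For $\tau=\frac12$ we have $d(e_n)=\frac12$, so $U_{1/2}(e_n)\to1$. This contradicts $V(e_n)\le\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The functions in (\ref{blow}) satisfy
\[
\Delta y_k=(s+o(1))y_k+2y_k^3-\alpha+o(1)
\]
locally uniformly, where $s=z\cdot\nu$. By Lemma \ref{lemKO}(a) they are precompact in $C^1_{loc}$, and every limit $y$ is an entire solution of (\ref{pde}). If $|\alpha|\ge\frac12$, the two bounds in Lemma \ref{lemODE}(b) coincide. This proves (i).

For (ii) and (iii), replacing $(v_k,f)$ by $(\sigma v_k,\sigma f)$, we may assume that $\sigma=1$ and $\alpha>-\frac12$. Let $r$ be as in the definition of the phase, and fix $h\le r_0$ with $(L+1)h<r$. For large $k$, the compact set $\overline B_{(L+1)h}(p)\cap\{\mu\ge h\}$ contains no low point of $v_k$. By Theorem \ref{thmProp},
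\begin{equation}\label{nolow}
v_k>\tfrac34\sqrt\mu\quad\text{in }B_h(p)\cap\{\mu\ge L\e_k^{2/3}\}.
\end{equation}
Thus every limit $y$ satisfies the hypothesis of Lemma \ref{lemLiou}, and the profile is $Q_\alpha$. This proves (ii).

To prove (iii), let $\alpha\ne0$ and let $x_k\to p$ be zeros of $v_k$, possibly along a subsequence. By (\ref{nolow}), $\mu(x_k)\le L\e_k^{2/3}$. Suppose that $h_k=-\mu(x_k)$ satisfies $h_k\e_k^{-2/3}\to\infty$ along a subsequence. Then
\[
V(z)=\operatorname{sgn}(\alpha)\,h_k^{-1/2}v_k(x_k+\lambda^{-1}h_kz)
\]
solves an equation (\ref{resc}) in $B_{1/4}$ with $\delta\to0$, $-2<\mu_k<-\frac12$ and $g_k\to\sqrt2|\alpha|$. The constant $|\alpha|\delta/2$ is a subsolution. As in (\ref{diff}), $w=|\alpha|\delta/2-V$ satisfies $\delta^2\Delta w\ge w/2$ where $w>0$. So $V(0)\ge|\alpha|\delta/2-Ce^{-c/\delta}>0$, a contradiction.

Hence $\mu(x_k)=O(\e_k^{2/3})$, and we can write $x_k=p_k+\e_k^{2/3}\lambda^{-1/3}t_k\nu$ with $p_k\in M$ and $t_k$ bounded. By (\ref{blow}), every limit of $t_k$ is a zero of $Q_\alpha$. This is impossible for $\alpha>0$. For $\alpha<0$ it gives $t_k\to s_\alpha$, which is the stated limit. In that case zeros $x_k\to p$ do exist, since the profile changes sign.
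\end{proof}

\begin{rem}
The barrier comes from the following observation. If $\sqrt2\,\e U'=\mu-U^2$ in one dimension, then
\[
\e^2U''+\mu U-U^3+\e af=\e\big(\mu'/\sqrt2+af\big).
\]
At a zero of $\mu$ with $\mu'>0$, the right hand side is positive exactly when $\alpha>-\frac12$. The function $U_\tau$ consists of the first two terms of a solution of this Riccati equation along the normals of a large sphere.
\end{rem}

\subsection{Proof of Theorem \ref{thm2}}

On an open set where $\mu>0$, the sharp interface energy associated with (\ref{gen}) is
\[
F(A)=\frac{2\sqrt2}3\int_{\partial^*A}\mu^{3/2}\,d\cH^{n-1}+2\int_Ag\sqrt\mu,
\]
where $A$ represents the negative phase. We use three known facts, none of which involves points where $\mu=0$.

\begin{itemize}
\item[(F1)] On a smooth bounded open set on whose closure $\mu$ is continuous and positive, the functionals $\int\frac\e2\mu|\nabla w|^2+\frac{\mu^2}{4\e}(1-w^2)^2$ Gamma-converge in $L^1$ to the first term of $F(A)$, where $w=1-2\chi_A$. Sequences of bounded energy are precompact in $L^1$. See \cite{Mo,B}.
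\item[(F2)] If $\mu\in C^1$ and $g$ is continuous, minimizing sets of $F$ are almost minimizers of the perimeter. They and their complements satisfy density estimates, and we take them open with $\partial A=\overline{\partial^*A}$. If $\mu_j\to\mu>0$ in $C^1_{loc}$ and $g_j\to g$ in $C_{loc}$, the corresponding minimizing sets converge in $L^1_{loc}$, along a subsequence, to a minimizing set. The perimeter measures converge weakly. The closures of the sets, and those of their complements, converge in the sense of Kuratowski. See \cite[Ch.~21]{Ma} and \cite[Sec.~2]{DM}.
\item[(F3)] If $u:\R^n\to[-1,1]$ is a minimizing solution of $\Delta u=u^3-u$ and $u(0)<1$, then $|\{u<0\}\cap B_R|\ge c|B_R|$ for all large $R$. See \cite{CC}.
\end{itemize}

They have the following routine consequence.

\begin{lem}\label{lemConv}
Let $v_k$ be minimizing solutions of (\ref{gen}) in an open set $G$, with $\e_k\to0$, $\mu_k\to\mu>0$ in $C^1_{loc}(G)$ and $g_k\to g$ in $C_{loc}(G)$. Then a subsequence converges in $L^1_{loc}(G)$ to $(1-2\chi_A)\sqrt\mu$, where $A$ is a minimizing set of $F$ in $G$. The convergence is locally uniform in $G\setminus\partial A$.
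\end{lem}

\begin{proof}
By Lemma \ref{lemKO}(a), $v_k$ and $\e_k\nabla v_k$ are locally bounded. In a ball $B\Subset G$, compare $v_k$ with a function equal to $\sqrt{\mu_k}$ outside a boundary shell of width $\e_k$. This gives
\[
\int_B\frac{\e_k}2|\nabla v_k|^2+\frac{(v_k^2-\mu_k)^2}{4\e_k}\le C.
\]
Put $w_k=v_k/\sqrt{\mu_k}$. For bounded functions of bounded energy, this substitution turns the integral into the functional of (F1), up to an error $o(1)$. So $w_k\to1-2\chi_A$ in $L^1_{loc}$ along a subsequence.

Let $A'\triangle A\Subset G'\Subset G$ with $G'$ smooth, and let $w_k'$ be a recovery sequence for $A'$ in $G'$ with $|w_k'|\le1$. Divide a thin inner collar of $\partial G'$ into shells of width $\e_k$. On one of these shells, the energies of $w_k$ and $w_k'$ and the quantity $\e_k^{-1}\int|w_k-w_k'|^2$ are all $o(1)$. Interpolating across it joins $w'_k$ to $w_k$ at cost $o(1)$. Using minimality and (F1), and then shrinking the collar, we get $F(A)\le F(A')$ in $G'$.

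For the last assertion it suffices, by symmetry, to consider $x_k\to\bar x$ with $B_{2\bar r}(\bar x)\Subset G\setminus\overline A$. Suppose that $v_k(x_k)$ stays away from $\sqrt{\mu(\bar x)}$. Blowing up at scale $\e_k$ gives, after normalization, a function $u$ as in (F3). Hence
\[
\vartheta_k(r)=\frac{|\{v_k<0\}\cap B_r(x_k)|}{|B_r|}
\]
satisfies $\liminf_k\vartheta_k(R\e_k)\ge c$ for all large $R$, whereas $\vartheta_k(\bar r)\to0$. Fix a small $\eta\in(0,c)$, and let $r_k$ be the largest $r\le\bar r$ with $\vartheta_k(r)=\eta$. Then $r_k\to0$ and $\e_k/r_k\to0$. The first part of the proof, applied to $v_k(x_k+r_kz)$, yields a perimeter minimizing set $E\subset\R^n$ with $|E\cap B_1|=\eta|B_1|$ and $|E\cap B_R|\le\eta|B_R|$ for all $R\ge1$. For small $\eta$ this contradicts the density estimate in large balls centred on $\partial E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
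Apply Lemma \ref{lemConv} in $\Omega$ with $g=af$, and set
\[
\Gamma=M_0\cap\overline{\Omega\cap\partial A}.
\]
Each point of $M_0\setminus\Gamma$ has a neighbourhood whose intersection with $\Omega$ is connected and misses $\partial A$. This proves (i).

\smallskip\emph{Step 1. Phases persist at all scales.}
Let $K_-$ and $K_+$ be the closures of $A$ and $\Omega\setminus\overline A$, so that $\Gamma\subset K_+\cap K_-$. Fix $p\in M_0$. There is $c_0>0$ such that, for $q\in M\cap K_\pm$ near $p$ and small $r$,
\begin{equation}\label{cap}
K_\pm\cap\overline B_r(q)\cap\{\mu\ge c_0\lambda r\}\ne\emptyset.
\end{equation}
Indeed, if $q\in K_-$, take $x\in A\cap B_{r/2}(q)$. For large $k$ it is a low point of $v_k$ with $\mu(x)\ge L\e_k^{2/3}$. Theorem \ref{thmProp} gives low points of $v_k$ in $\overline B_r(q)\cap\{\mu\ge r/(2L)\}$. By Lemma \ref{lemConv}, their limit points lie in $K_-$. For $K_+$ we argue with $-v_k$, which is allowed since $-\alpha(p)>-\frac12$.

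\smallskip\emph{Step 2. The tangent problem.}
Choose coordinates with $\nabla\mu(p)=\lambda e_n$, and write $t=z_n$, $H=\{t>0\}$ and $\alpha=\alpha(p)$. By (F2), as $r\to0$ the sets $(A-p)/r$ converge along subsequences to minimizing sets in $H$ of
\[
F_0(E)=\int_{H\cap\partial^*E}t^{3/2}\,d\cH^{n-1}+3\alpha\int_Et^{1/2}.
\]
For any minimizing set $E$ of $F_0$, let $\Gamma(E)$ consist of those $q\in\partial H$ for which every cap $\overline B_r(q)\cap\{t\ge c_0r\}$, $r>0$, meets both $\overline E$ and $\overline{H\setminus E}$. By (F2), if $E_j\to E$, then limits of points of $\Gamma(E_j)$ belong to $\Gamma(E)$. By (\ref{cap}), if $(A-p)/r_j\to E$, then so do limits of points of $(\Gamma-p)/r_j$.

For $q\in\partial H$, compare $E$ with $E\setminus(\overline B_r(q)\cap\{t\ge\eta\})$ and let $\eta\to0$. This gives the first of the estimates
\begin{equation}\label{area}
\int_{\partial^*E\cap B_r(q)}t^{3/2}\le Cr^{n+1/2},\qquad\int_{\partial^*E\cap B_R\cap\{t<\eta\}}t^{3/2}\le C_R\,\eta^{3/2}.
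\end{equation}
The second follows by covering with balls of radius $2\eta$.

Take the first variation of $F_0$ along the field $\chi(t/\eta)\varphi(|z|)z$. Here $\varphi$ has compact support, and $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. By (\ref{area}), the terms containing $\chi'$ are $O(\eta^{1/2})$. Letting $\eta\to0$ and writing $\psi=(n+\frac12)\varphi+|z|\varphi'$, we obtain
\[
\int_{\partial^*E}t^{3/2}\psi+3\alpha\int_Et^{1/2}\psi=\int_{\partial^*E}t^{3/2}\varphi'\,\frac{(z\cdot\nu_E)^2}{|z|},
\]
where $\nu_E$ is the outer normal. Let $\Theta(r)$ be $r^{-n-1/2}$ times the energy $F_0$ of $E$ in $B_r$. In the usual way the last identity gives, for almost all $r<R$,
\begin{equation}\label{mono}
\Theta(R)-\Theta(r)=\int_{\partial^*E\cap(B_R\setminus B_r)}t^{3/2}\frac{(z\cdot\nu_E)^2}{|z|^{n+5/2}}.
\end{equation}
By (\ref{area}) and (F2), $\Theta$ is bounded, and it converges for almost every $r$ along convergent sequences of minimizing sets. The origin may be replaced by any point of $\partial H$. Consequently all blow-ups of $E$ at points of $\partial H$, and all blow-downs, have constant $\Theta$ and are cones.

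\smallskip\emph{Step 3. Dimension reduction.}
A cone in $H$ which is invariant under all translations along $\partial H$ is $\emptyset$ or $H$, so it has $\Gamma(E)=\emptyset$. If $n=1$ this covers every cone, while a point of $\Gamma$ would produce a cone with $0\in\Gamma(E)$. Thus $\Gamma=\emptyset$.

Let $n\ge2$, and suppose that $\cH^d(\Gamma)>0$ for some $d>n-2$. Recall that at $\cH^d$-almost every point $q$ of a set $S$ one has $\limsup_{r\to0}r^{-d}\cH^d_\infty(S\cap B_r(q))>0$. Recall also that $\cH^d_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets; see \cite{F} or \cite[Ch.~28]{Ma}. Take $p$ to be such a density point of $\Gamma$. Step 2 gives a minimizing set $E$ with $\cH^d(\Gamma(E))>0$. A second blow-up, at a density point of $\Gamma(E)$, gives a cone with the same property.

Among these cones, choose one whose space $W\subset\partial H$ of translation invariances has maximal dimension. If $\dim W\le n-2$, then $\Gamma(E)$ has a density point $q\notin W$. A suitable blow-up at $q$ is another such cone, and it is invariant under $W+\R q$. Hence $W=\partial H$, so $\Gamma(E)=\emptyset$. This contradiction proves (ii).

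\smallskip\emph{Step 4. Cones in the plane.}
Let $n=2$, $p\in\Gamma$ and $\theta=\arccos2\alpha$. The boundary in $H$ of a minimizing cone $E\neq\emptyset,H$ is a locally finite union of rays. On each ray the Euler-Lagrange equation reads $\frac32\nu_E\cdot e_2+3\alpha=0$, so $\nu_E=(\pm\sin\theta,-\cos\theta)$. There are therefore at most two rays, and only one if $\alpha=0$.

Suppose that there are two. Passing to the complement if necessary, we may assume that $\alpha>0$, and then $E=\{|z_1|<t\cot\theta\}$. Replace $E\cap\{t<9\}$ by $\{1<t<9,\ |z_1|<X(t)\}$, where
\[
X(t)=\big(t+\tfrac12-\tfrac32t^{-1/2}\big)\cot\theta,\qquad X(1)=0,\quad X(9)=9\cot\theta.
\]
This is an admissible comparison, since we may keep the tip $E\cap\{t<\eta\}$ and let $\eta\to0$. Put $\Psi(x)=\sqrt{1+x^2}-x\cos\theta$. After an integration by parts in the volume term, the change in $F_0$ equals
\[
2\int_1^9t^{3/2}\Psi(X')\,dt-2\int_0^9t^{3/2}\Psi(\cot\theta)\,dt.
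\]
We have $\Psi(\cot\theta)=\sin\theta$, $\Psi'(\cot\theta)=0$, and $\Psi''\le\sin^3\theta$ on $[\cot\theta,\infty)$. Since $X'=(1+\frac34t^{-3/2})\cot\theta$, the change is at most
\[
\tfrac9{16}\sin\theta\cos^2\theta\int_1^9t^{-3/2}\,dt-\tfrac45\sin\theta=\big(\tfrac34\cos^2\theta-\tfrac45\big)\sin\theta<0.
\]
So there is exactly one ray. That is, $E$ is one of the two mirror images $E_1,E_2$ for which $H\setminus E_i$ is a sector of opening $\theta$ adjacent to $\partial H$.

\smallskip\emph{Step 5. Proof of (iii).}
Let $E$ be a limit of $(A-p)/r$. Then $0\in\Gamma(E)$, so the blow-ups of $E$ at $0$ and its blow-downs belong to $\{E_1,E_2\}$. These two cones have the same value of $\Theta$. By (\ref{mono}), $E$ is itself a cone, so $E\in\{E_1,E_2\}$. The set of all limits is connected, so $(A-p)/r$ converges to a single $E_i$. This gives the tangent sector.

If $q_j\in\Gamma\setminus\{p\}$ tended to $p$, the choice $r_j=|q_j-p|$ would give a unit vector in $\Gamma(E_i)$. But $\Gamma(E_i)\subset\{0\}$, so $p$ is isolated. The phase is then constant on each of the two arcs of $M$ next to $p$. Passing to the limit in (\ref{cap}), with $q$ on one of these arcs, shows that this phase is the one of $E_i$ along the corresponding half of $\partial H$. Hence the two phases are opposite.

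The solutions $-Q_{-\alpha}$ and $Q_\alpha$ are ordered and distinct, so they do not touch. Fix $b$ with $-Q_{-\alpha}(0)<b<Q_\alpha(0)$. Apply Theorem \ref{thm1}(ii) at points close to $p$ on the two arcs. By Lemma \ref{lemODE}(c) and the intermediate value theorem along $M$, there are $p_k\to p$ with $y_k(0)=b$. A subsequence of $y_k$ converges in $C^1_{loc}$ to a minimizing solution $y$ of (\ref{pde}) with $y(0)=b$. If $y$ depended only on $s$, it would be a minimizing solution of (\ref{ode}), as one sees by stretching perturbations in the other variable. This is excluded by Corollary \ref{cor3}, whose proof below uses only Lemmas \ref{lemKO} and \ref{lemODE}.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
Write $\Pi(A)=\int_{\Omega\cap\partial^*A}\mu^{3/2}\,d\cH^{n-1}$. By (\ref{hyp2}), the quotient in (\ref{ac}) is unchanged when $A$ is replaced by $\Omega\setminus A$. Take a smooth field $X$ with $X\cdot\nabla\mu\ge1$ on $M$. Then $\operatorname{div}(\mu^{3/2}X)\ge\sqrt\mu$ in $\Omega\setminus G$ for some smooth connected $G\Subset\Omega$. The divergence theorem gives $\int_A\sqrt\mu\le C(\Pi(A)+|A\cap G|)$. We may assume that $|A\cap G|\le|G|/2$, and then $|A\cap G|\le C\Pi(A)$ by the relative isoperimetric inequality. So $a_c>0$.

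Next let $p\in M$ with $f(p)\ne0$. Test (\ref{ac}) with the part of $\{0<\mu<\eta\}$ near $p$ which lies in a cylinder of radius $r$ about the normal line. Letting $\eta\to0$ and then $r\to0$, we get
\[
a_c\le\frac{\lambda}{\sqrt2\,|f(p)|},\qquad\text{that is,}\qquad|\alpha(p)|\le\frac a{2a_c}.
\]

Let $A$ be given by Lemma \ref{lemConv}. For any $A'\subset\Omega$ of locally finite perimeter, compare $A$ with the set which equals $A'$ in $\{\mu>\eta\}$ and $A$ elsewhere. The cut along $\{\mu=\eta\}$ costs $O(\eta^{3/2})$. Letting $\eta\to0$ gives $F(A)\le F(A')$ in $\Omega$. If $a<a_c$, then
\[
0=F(\emptyset)\ge F(A)\ge\frac{2\sqrt2}3\Big(1-\frac a{a_c}\Big)\Pi(A).
\]
Thus $A$ is $\emptyset$ or $\Omega$, and we conclude by Lemma \ref{lemConv} and Theorem \ref{thm1}(ii). If $a>a_c$, some set has negative energy, while $F(\emptyset)=F(\Omega)=0$. So $A\ne\emptyset,\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
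(i) Testing (\ref{ac}) with the intervals $(-\xi,x)$ gives $a_c\le a_*$. For $a<a_*$ the minimizers converge to $\pm\sqrt\mu$ in $\Omega$ by \cite[Thm.~1.1]{CDKSV}, so $a\le a_c$ by Corollary \ref{cor1}. Hence $a_c=a_*$.

Since $v_{\e_k}$ has the sign of $x-\rho_{\e_k}$, Lemma \ref{lemConv} gives $A=(-\xi,\rho)$. The phase at $-\xi$ is therefore $+1$ if $\rho=-\xi$, and $-1$ otherwise. Theorem \ref{thm1} now gives the profile and the position of the zero. The claims for $a<a_*$ and $a>a_*$ follow from Corollary \ref{cor1}.

(ii) By Corollary \ref{cor1}, $Z\cap\Omega=\emptyset$, and at every point of the circle $M$ the phase is $+1$ and $|\alpha|<\frac12$. Moreover $\alpha$ has the sign of $x_1$. By Theorem \ref{thm1}(iii), $Z$ contains $M\cap\{x_1<0\}$ and misses $M\cap\{x_1>0\}$. In $\{|x|>\xi\}$, the function $v_\e/\e$ converges locally uniformly to a function with the sign of $x_1$, by \cite[Thm.~1.1 (iii)]{CKS}. As $Z$ is closed, $Z=Z_0$. The threshold of \cite{CKS} is at most $a_c$ by the argument in (i).
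\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Let $u$ minimize $\int_I(\frac12u'^2+\frac12su^2+\frac12u^4-\alpha u)$ on a compact interval $I$, with the boundary values of $Q_\alpha$. Suppose that $u<Q_\alpha$ somewhere. By Lemma \ref{lemODE}(c), some $Q_\beta$ with $\beta<\alpha$ touches $u$ from below at an interior point. There $(u-Q_\beta)''=\beta-\alpha<0$, which is impossible. In the same way $u\le Q_\alpha$. Hence $Q_\alpha$ is minimizing, and by symmetry so is $-Q_{-\alpha}$.

Conversely, let $y$ be minimizing. By symmetry and Lemma \ref{lemODE}(a), we may assume that $0\le\alpha<\frac12$. If $\{y<0\}$ had a bounded component, replacing $y$ by $|y|$ there would not increase the energy. This would give a different solution which agrees with $y$ on a half-line, contrary to uniqueness for the initial value problem. So $\sigma y\ge0$ near $-\infty$ for some $\sigma\in\{\pm1\}$.

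Suppose that $y(s_j)$ is bounded for some $s_j\to-\infty$. By (\ref{growth}), a subsequence of $\sqrt{2/|s_j|}\;y(s_j+|s_j|^{-1/2}\,\cdot\,)$ converges to a minimizing solution of $u''=u^3-u$ with $\sigma u\ge0$ and $u(0)=0$. Then $u\equiv0$, which is not minimizing. Therefore $\sigma y\to+\infty$ as $s\to-\infty$, and Lemma \ref{lemODE}(a) gives $y=\sigma Q_{\sigma\alpha}$. The last assertion follows from Lemma \ref{lemODE}(d).
\end{proof}

\end{document}
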